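\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\En}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{\tilde m}
\newcommand{\one}{\mathbf 1}

\title{Facilitated exclusion process with particle-dependent rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Facilitated TASEP with step initial condition in which the $n$th particle jumps at rate $r_n=1+c/n+o(1/n)$. For all $c$ above a negative threshold, and all $r_1$ above a critical rate, we prove that the rightmost particle has a limit law on the scale $t^{1/3}$ which depends only on $c$. This law is Tracy--Widom GSE exactly when $c=0$. The other values of $c$ give a continuum of distinct laws, which we express through the directed landscape in a Coulomb potential. For small $c>0$ they are not shifts or dilations of the GOE, GUE or GSE distributions. Below either threshold the fluctuations are Gaussian on the scale $t^{1/2}$.

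These processes have no known exact solution. The proofs combine convexity with a multiscale inequality of Hardy type for last passage percolation near a wall.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In some exclusion processes started from the step initial condition, the macroscopic density drops discontinuously to zero at the rightmost particle. Baik, Barraquand, Corwin and Suidan \cite{BBCS} asked how universal the fluctuations of that particle are. For the Facilitated TASEP they found the scale $t^{1/3}$ and the Tracy--Widom GSE distribution. Their proof uses Pfaffian formulas, which require all particles but the first to have the same rate.

In this paper every particle has its own rate. We determine how fast the rates must approach one for the GSE limit to survive, and what replaces it at the threshold. The scale $t^{1/3}$ turns out to be robust, while the limit law varies continuously with the tail of the sequence of rates.

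\subsection{The Facilitated TASEP}
In the Facilitated TASEP (FTASEP) of \cite{BM,GKR}, a particle on $\Z$ may step to the right only when its right neighbouring site is empty and its left neighbouring site is occupied. We start from $x_n(0)=-n$, $n\ge1$, and let the $n$th particle jump at rate $r_n>0$ whenever it is allowed to. Throughout, $r_n\to1$. Put
\[
Y_t=\frac{t/4-x_1(t)}{2^{-4/3}t^{1/3}}.
\]
Suppose that $r_n=1$ for $n\ge2$. By \cite[Theorems 1.1 and 1.3]{BBCS}, $Y_t$ converges in distribution to $F_{\rm GSE}$ if $r_1>1/2$ and to $F_{\rm GOE}$ if $r_1=1/2$, and $x_1(t)$ is asymptotically Gaussian if $r_1<1/2$.

For general rates the speed $v=\lim x_1(t)/t$ exists and is nondecreasing in each $r_n$. Given $r_2,r_3,\dots$, define the critical rate
\[
\alpha_*=\inf\{r_1>0: v\ge1/4\}\in(0,\infty].
\]
If $r_n\ge 1$ for $n\ge2$, then $\alpha_*\le1/2$. The limit laws are those of
\begin{equation}\label{eq:chi}
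\chi_c=\sup_\gamma\Big\{\|\gamma\|_\LL-\frac c2\int_0^1\frac{ds}{\gamma(s)}\Big\},
\end{equation}
where $\|\gamma\|_\LL$ is length in the directed landscape and $\gamma$ ranges over nonnegative paths with $\gamma(0)=\gamma(1)=0$ (see Section \ref{sec:def}).

\begin{theorem}\label{th:main}
There is a constant $c_*\in[-3/2,0)$ with the following property. Assume that $n(r_n-1)\to c\in[-\infty,\infty)$.
\begin{enumerate}
\item For $c>c_*$, we have $Y_t\Rightarrow\chi_c$ if and only if $r_1>\alpha_*$.
\item For $r_1<\alpha_*$, we have $v<1/4$, and $(x_1(t)-vt)/t^{1/2}$ converges in distribution to a centred Gaussian of positive variance.
\item For $c<c_*$, we have $\alpha_*=\infty$, so that (2) applies to every $r_1$. For each $c>c_*$ there are sequences of rates with $\alpha_*<\infty$.
\end{enumerate}
\end{theorem}

No smallness or monotonicity is assumed on the rates. The next result shows that the limit really depends on $c$.

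\begin{theorem}\label{th:laws}
The variable $\chi_0$ has distribution $F_{\rm GSE}$. Almost surely, $c\mapsto\chi_c$ is finite, convex and strictly decreasing on $(c_*,\infty)$, and tends to $-\infty$. In particular the laws of the $\chi_c$ are pairwise distinct. For all sufficiently small $c>0$, the law of $\chi_c$ is not obtained from $F_{\rm GOE}$, $F_{\rm GUE}$ or $F_{\rm GSE}$ by a shift and a dilation.
\end{theorem}

Thus $r_n=1+o(1/n)$ is the optimal condition in the GSE limit theorem.

\begin{corollary}\label{cor}
Assume that $n(r_n-1)\to c\in[-\infty,\infty)$, and exclude the case where both $c>0$ and $r_1=\alpha_*$. Then $Y_t\Rightarrow F_{\rm GSE}$ if and only if $c=0$ and $r_1>\alpha_*$. If instead $n(r_n-1)\to+\infty$, with $r_1>1/2$ and $r_n\ge1$ for $n\ge2$, then $Y_t\to-\infty$ in probability.
\end{corollary}

At the thresholds we obtain the order of the fluctuations.

\begin{theorem}\label{th:order}
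If $r_n=1+O(1/n)$ and $v=1/4$, then $Y_t$ is tight as $t\to\infty$ and none of its subsequential limits is constant. This applies when $c$ is finite and $r_1=\alpha_*$.
\end{theorem}

We do not identify the limit law when $r_1=\alpha_*$ or $c=c_*$, and we do not compute $c_*$. For $c=0$ and $r_1=\alpha_*$ one expects $F_{\rm GOE}$, as in the solvable case.

Since \cite{BBCS}, the transition of Baik and Rains \cite{BR} has been established for the half-line ASEP \cite{BBCW,He}, and the weakly asymmetric facilitated process has been treated in \cite{BBS}. Zhang \cite{Zha} solved the half-line TASEP for general initial data, Dauvergne and Zhang \cite{DZ} constructed its full scaling limit, and Ferrari and Gernholt \cite{FG} studied half-space last passage percolation with an inhomogeneous first row. None of these works allows the rate to vary with the distance to the boundary, as it does here. That a $1/x$ wall potential should be marginal for an interface with wandering exponent $2/3$ goes back to the scaling theory of Lipowsky and Fisher \cite{LF}. Comparable marginal perturbations are known for the Ising model \cite{HvL} and for random walks \cite{CDH}.

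\subsection{Half-space last passage percolation in a potential}
As in \cite{BBCS}, we pass to last passage percolation, which we write in rotated coordinates.

\begin{definition}
Attach independent exponential variables $w(x,t)$ of mean one to the sites $(x,t)\in\Z^2$ with $x+t$ odd. A \emph{path} is a sequence of sites $(\pi(t),t)$, $s\le t\le s'$, with $|\pi(t+1)-\pi(t)|=1$. For a positive sequence $m=(m_x)_{x\ge1}$ tending to $1$, and a path in $\{x\ge1\}$, let
\[
W_m(\pi)=\sum_{s<t\le s'}\big(m_{\pi(t)}\,w(\pi(t),t)-2\big).
\]
Let $H_m(p,q)$ be the maximum of $W_m$ over paths in $\{x\ge1\}$ from $p$ to $q$. The almost surely unique maximizer is the \emph{geodesic}, and the line $x=1$ is the \emph{wall}. For even $s\le t$ and even $N$ we abbreviate
\[
H_m(s,t)=H_m((1,s),(1,t)),\qquad H_m(N)=H_m(0,N),\qquad X_N=\frac{H_m(N)}{2N^{1/3}}.
\]
\end{definition}

By superadditivity, $H_m(N)/N$ converges almost surely to $g(m)=\sup_N\EE H_m(N)/N$. The function $g$ is convex and nondecreasing. Set
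\[
u_x=\frac1x,\qquad \|m\|=\sup_x x|m_x-1|,\qquad c(m)=\lim_{x\to\infty}x(1-m_x),\qquad \UU=\{m:\|m\|<\infty,\ g(m)\le0\}.
\]
Writing $c(m)$ presupposes that the limit exists. We call $m$ \emph{stable} if $m+\eps u\in\UU$ for some $\eps>0$, and we define $c_*=\inf\{c(m):m\in\UU\}$.

\begin{theorem}\label{th:sharp}
We have $-3/2\le c_*<0$, and $g(m)>0$ whenever $c(m)<c_*$. If $m\in\UU$ and $c(m)>c_*$, then any positive sequence obtained by strictly decreasing $m_1$ is stable.
\end{theorem}

\begin{theorem}\label{th:lpp}
Let $m\in\UU$.
\begin{enumerate}
\item The variables $X_N$ have uniformly exponential tails. For large $N$, both $\PP(X_N\ge1)$ and $\PP(X_N\le1/2)$ are bounded away from zero.
\item If $c=c(m)>c_*$, then $X_N\Rightarrow\chi_c$ if and only if $m$ is stable.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:gauss}
If $g(m)>0$, then $(H_m(N)-g(m)N)/N^{1/2}$ converges in distribution to a centred Gaussian of positive variance.
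\end{theorem}

A path at distance $N^{2/3}$ from the wall collects an amount of order $N\cdot N^{-2/3}=N^{1/3}$ from a potential $c/x$. This explains \eqref{eq:chi}. The difficulty is that every smaller distance could contribute just as much. We show that the contributions decay geometrically with the scale. The main tool, Proposition \ref{prop:hardy}, bounds the visits of an arbitrary path to the vicinity of the wall, at all scales together, by the amount by which the path fails to be optimal in the whole plane.

Several ingredients have precedents. Improving a path locally at successive scales is the strategy of Basu, Sidoravicius and Sly \cite{BSS} for the slow bond problem. Our bound on sums over trees is the usual one for greedy lattice animals \cite{CGGK}. The proof of Theorem \ref{th:sharp} combines a convexity argument familiar from the criticality theory of Schr\"odinger operators \cite{Pin} with a local modification in the spirit of \cite{AG}. The proof of Theorem \ref{th:gauss} follows the idea used for the slow bond in \cite{BSaS}.

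\subsection*{Outline of the paper}
Section \ref{sec:def} defines the limit laws. Section \ref{sec:ftasep} deduces the results on the FTASEP from those on last passage percolation. Section \ref{sec:est} contains estimates on passage times near the wall. Section \ref{sec:hardy} proves the Hardy inequality and Theorem \ref{th:sharp}. Section \ref{sec:asym} proves Theorems \ref{th:lpp}, \ref{th:laws} and \ref{th:gauss}.

\section{Definitions of distribution functions}\label{sec:def}

The directed landscape \cite{DOV} is a random continuous function $\LL(x,s;y,t)$ of $x,y\in\R$ and $s<t$. We use the following properties from \cite[Section 10]{DOV}. Its restrictions to disjoint time intervals are independent, and $\LL(0,0;0,1)$ has distribution $F_{\rm GUE}$. The law of the field $\LL(x,s;y,t)+(x-y)^2/(t-s)$ is invariant under translations and under the shears $(x,s)\mapsto(x+as,s)$. For $a>0$, the field $a^{-1}\LL(a^2x,a^3s;a^2y,a^3t)$ has the law of $\LL$.

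\begin{definition}
The length of a continuous path $\gamma:[s,t]\to\R$ is
\[
\|\gamma\|_\LL=\inf_{s=t_0<\dots<t_k=t}\ \sum_{i=1}^k\LL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i).
\]
Let $\mathcal P$ be the set of continuous $\gamma:[0,1]\to[0,\infty)$ with $\gamma(0)=\gamma(1)=0$ and $\|\gamma\|_\LL>-\infty$. The variable $\chi_c$ is the supremum \eqref{eq:chi} over $\mathcal P$, the integral being omitted if $c=0$.
\end{definition}

A priori $\chi_c\in[-\infty,\infty]$. It is measurable for the completed $\sigma$-field, as a supremum of a jointly Borel function over a Polish space.

We normalize $F_{\rm GSE}$ as in \cite{BR,BBCS2}. By \cite[Theorem 1.4]{BBCS2},
\begin{equation}\label{eq:GSE}
X_N\Rightarrow F_{\rm GSE}\qquad\text{when } m\equiv1 .
\end{equation}
This is $2^{2/3}$ times the Tracy--Widom variable with $\beta=4$ of \cite{DuV}. The main theorem of \cite{DuV} therefore gives, for both $F=F_{\rm GSE}$ and $F=F_{\rm GUE}$,
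\begin{equation}\label{eq:tail}
1-F(s)=\exp\big(-\tfrac43s^{3/2}+O(\log s)\big),\qquad s\to\infty.
\end{equation}

\section{Facilitated totally asymmetric simple exclusion process}\label{sec:ftasep}

\subsection{Definition and coupling}
The following is the mapping of \cite[Section 3]{BBCS}, with general rates.

\begin{proposition}\label{prop:coupling}
Let $m_x=1/r_x$. The FTASEP can be realized so that the $j$th jump of the first particle occurs at time
\[
\tau_j=m_1w(1,0)+4(j-1)+H_m(2j-2).
\]
\end{proposition}

\begin{proof}
Let $J_n$ count the jumps of particle $n$. The number of holes between particles $n$ and $n+1$ is $J_n-J_{n+1}\in\{0,1\}$. Particle $n$ can jump exactly when $J_n=J_{n+1}$ and either $n=1$ or $J_{n-1}=J_n+1$. So the time of its $j$th jump satisfies
\[
\tau(n,j)=\max\{\tau(n-1,j),\tau(n+1,j-1)\}+m_nw(n,n+2j-3),
\]
with $\tau(0,\cdot)=\tau(\cdot,0)=0$. This is the recursion for last passage times from $(1,0)$.
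\end{proof}

\subsection{Proofs of limit theorems}
We assume here Theorems \ref{th:laws} and \ref{th:sharp}--\ref{th:gauss}. Since $\{x_1(t)\ge j-1\}=\{\tau_j\le t\}$, we have $v=1/(4+2g(m))$. For fixed $y$ and $j=\lfloor t/4-2^{-4/3}yt^{1/3}\rfloor$, the event $\{\tau_j\le t\}$ takes the form $\{X_{2j-2}\le y+o(1)\}$, with an error that tends to zero in probability. Hence $Y_t$ converges in distribution if and only if $X_N$ does, and the limits agree.

Note that $c(m)=\lim n(r_n-1)$. If $\|m\|<\infty$, then $g(m)\ge0$ by Lemma \ref{lem:lower} below. Paths that alternate between $x=1$ and $x=2$ give $g(m)\ge(m_1+m_2)/2-2$, so $\alpha_*>0$. By convexity $g$ is continuous in $m_1$, so $g(m)=0$ when $\|m\|<\infty$ and $r_1=\alpha_*$.

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:order}]
If $r_1<\alpha_*$, then $g(m)>0$. Part (2) follows from Theorem \ref{th:gauss} by inverting $j\mapsto\tau_j$, and in this case $Y_t\to+\infty$.

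Let $c>c_*$. If $r_1>\alpha_*$, then $m$ is stable by Theorem \ref{th:sharp}. If $r_1=\alpha_*$, then $m\in\UU$ is not stable, since a small increase of $m_1$ keeps a stable sequence in $\UU$. So (1) follows from Theorem \ref{th:lpp}(2).

The first claim in (3) is part of Theorem \ref{th:sharp}. For the second, choose $m'\in\UU$ with $c(m')<c$. Put $m_x=1-c/x$ for large $x$ and $m_x=m'_x/2$ for the other $x$. Then $m+\eps u\le m'$ for small $\eps$, so $m$ is stable.

Theorem \ref{th:order} follows from Theorem \ref{th:lpp}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For finite $c$, the only case not covered by Theorems \ref{th:main} and \ref{th:laws} is $c<0$ with $m\in\UU$. By the construction just given, $m$ then dominates a stable sequence with parameter $c'\in(c,0)$. Every limit of $Y_t$ thus dominates $\chi_{c'}$, and $\chi_{c'}>\chi_0$. The case $c=-\infty$ is Gaussian. For the last claim, compare with the rates $r_1$ and $\min(r_n,1+c/n)$, $n\ge2$, and let $c\to\infty$.
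\end{proof}

\section{Passage time estimates near the wall}\label{sec:est}

From now on $t$ is the lattice time. Let $W(\pi)=\sum(w-2)$ be the homogeneous weight of a path in the whole plane. Let $T(p,q)$ be its maximum over paths from $p$ to $q$, and $T^R(p,q)$ the maximum over paths in a set $R$. For paths in $\{x\ge1\}$, put
\[
\En(\pi)=\sum_{s<t\le s'}\frac{w(\pi(t),t)}{\pi(t)},\qquad\text{so that}\qquad W_{m+\eps u}=W_m+\eps\En,\quad |W_m-W|\le\|m\|\,\En.
\]
We write $Y\lesssim a$ if $\EE\exp(Y_+/(Ca))\le2$ for a constant $C$. Such bounds can be added, and a maximum of $n$ variables costs a factor $\log(n+1)$.

Fix constants $A$ and $\Lambda$, on which $C$ may depend, and assume $\|m\|\le\Lambda$. A \emph{rectangle of scale} $h\ge1$ consists of $d$ consecutive columns, with $\max(2,h^2/A)\le d\le Ah^2$, over a time interval of length at most $Ah^3$. It is a \emph{box} if its columns are $1,\dots,d$. Two of its sites are \emph{separated} if their times differ by at least $\max(d,h^3/A)$. Maxima over pairs of sites are restricted to pairs that can be joined by a path. The estimates of this section are trivial for bounded $h$, so we prove them for large $h$.

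We use two known estimates. If the times of $p,q$ differ by $n$ and their positions by $\Delta$, with $|\Delta|\le n/2$, then
\begin{equation}\label{eq:up}
T(p,q)+\Delta^2/(2n)\lesssim n^{1/3}.
\end{equation}
For a rectangle $R$ of scale $h$,
\begin{equation}\label{eq:low}
\max_{p,q\in R\text{ separated}}\big(-T^R(p,q)\big)\lesssim h.
\end{equation}
These are \cite[Theorems 4.1 and 4.2(iii)]{BGZ}. The second is stated there for one aspect ratio, and the others follow by concatenating boundedly many rectangles.

\begin{lemma}\label{lem:lower}
For a box $Q$ of scale $h$, $\max_{p,q\in Q\text{ separated}}(-H_m(p,q))\lesssim h$.
\end{lemma}

\begin{proof}
Choose $J$ so that $2^J$ is comparable to a small fixed multiple of $h$. Start at $p$. While the current position lies in $[4^j,4^{j+1})$ with $j<J$, move in time $16\cdot8^j$ to a site with position in $[4^{j+1},4^{j+2})$, along the $W$-optimal path in the columns $[4^j,4^{j+2}]$. Do the same backwards from $q$. Join the two ends optimally in the columns $[4^J,d]$, and call this stage $J$.

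During stage $j$ we have $m_x\ge1-\min(1,\Lambda4^{-j})$, so $W_m\ge-W_--C2^j$. The pieces of stage $j$, for all $p,q$, lie in $O(8^{J-j})$ rectangles of scale $2^j$. By \eqref{eq:low}, the total loss is $\lesssim\sum_{j\le J}2^j(J-j+1)\le Ch$.
\end{proof}

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item If $R,R'$ are rectangles of scale $h$ over the same time interval, at horizontal distance $zh^2\ge0$, then $\max_{p\in R,q\in R'}T(p,q)+z^2h/C\lesssim h$.
\item If $m\in\UU$ and $Q$ is a box of scale $h$, then $Z:=\max_{p,q\in Q}H_m(p,q)\lesssim h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be $T$ or $H_m$, with $R=R'=Q$ in the second case. Let the time interval lie in $[0,n]$, where $n$ is even and of order $h^3$. Choose $p_0$ at time $-n$ in a column of $R$, and $q_0$ at time $2n$ in a column of $R'$. In case (2) choose them on the wall. By \eqref{eq:low} or Lemma \ref{lem:lower}, each of the events $F(p_0,p)\ge-Ch$ and $F(q,q_0)\ge-Ch$ has probability at least $1/2$, for fixed $p\in R$ and $q\in R'$.

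Consider the latest time of a site $p$ such that $F(p,q)\ge y$ for some $q$. This time and this site are determined by later weights, so $F(p_0,p)$ is conditionally independent of them. Next consider the earliest time of a site $q$ with $F(p_0,q)\ge y-Ch$, and argue in the same way. We obtain
\[
\PP\big(\max F(p,q)\ge y\big)\le4\,\PP\big(F(p_0,q_0)\ge y-2Ch\big).
\]
In case (1) we may assume $zh^2\le n$, and \eqref{eq:up} finishes the proof. In case (2), $\EE H_m(p_0,q_0)\le0$, so $\EE H_m(p_0,q_0)_+\le Ch$ by Lemma \ref{lem:lower}. Thus $\PP(Z\ge yh)\le C/y$.

To improve this tail, cut each path between sites of $Q$ at its visits to $Q$, and call the pieces \emph{links}. A link is either a single step or an excursion in $\{x\ge d\}$. On an excursion, $W_m\le W+(\Lambda/d)(W+2Ah^3)$. So by (1) the largest weight of a link is $\lesssim h$.

Say that a path between sites of $Q$ has \emph{type} $1$ if its weight is at least $yh$, and type $i\ge2$ if it contains a link of weight at least $(i-1)yh$. For a large constant $y$, a path of type $i$ exists with probability at most $8^{-i}$. Group the links of a path in order, closing a group as soon as its weight reaches $yh$. Each closed group has a type $i$ for which its weight is at most $2iyh$. Hence $Z\ge(2k+1)yh$ forces paths on successive time intervals with types $i_1,\dots,i_r$ of sum at least $k$. For given types this has probability at most $\prod8^{-i_l}$, as one sees by stopping each time the next path is completed. There are $2^{S-1}$ sequences of sum $S$, so $\PP(Z\ge(2k+1)yh)\le4^{-k}$ for $k\ge1$.
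\end{proof}

\begin{lemma}\label{lem:large}
For each $y$ there is $\rho>0$ such that $\PP(T^R(p,q)\ge yh)\ge\rho$ for all separated sites $p,q$ of a rectangle $R$ of scale $h$.
\end{lemma}

\begin{proof}
In the middle third of the time between $p$ and $q$, take $r$ consecutive segments of the central column, each of even duration $\tau$ of order $h^3/r$. By the GUE limit theorem \cite{Joh}, the passage time across one segment exceeds $\tau^{1/3}$ with probability at least $2\rho_0$, for an absolute constant $\rho_0>0$. If $r$ is large, Lemma \ref{lem:upper}(1) shows that a path of positive weight between its endpoints leaves $R$ with probability at most $\rho_0$. So with probability at least $\rho_0^r$ the segments together give weight at least $r^{2/3}h/C$ inside $R$. The connections to $p$ and $q$ are independent of this, and by \eqref{eq:low} each has weight at least $-Ch$ with probability $1/2$. Take $r$ large.
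\end{proof}

The next lemma also covers pairs that are not separated.

\begin{lemma}\label{lem:compare}
If $m\in\UU$ and $Q$ is a box of scale $h$, then $\max_{p,q\in Q}|H_m(p,q)-T(p,q)|\lesssim h$.
\end{lemma}

\begin{proof}
We may assume that $Q$ has $4^k$ columns, with $2^k$ of order $h$. For $0\le j\le k$, let $Y_j$ be the largest of the following quantities, over sites $p',q'$ with $1\le x\le4^j$ in the time interval of $Q$:
\begin{itemize}
\item $T(p',q')_+$, when the times differ by less than $8^j$;
\item $|H_m(p',q')-T(p',q')|$, when they differ by at least $8^j$ and, if $j<k$, by less than $8^{j+1}$.
\end{itemize}
Lemmas \ref{lem:lower} and \ref{lem:upper} and a union bound give $Y_j\lesssim2^j(k-j+1)$.

Let $\pi$ be optimal for either $H_m(p,q)$ or $T(p,q)$. Let $p_j,q_j$ be its first and last sites with $x\le4^j$, when they exist. Let $J$ be the largest $j\le k$ for which their times differ by at least $8^j$. Replace the part from $p_J$ to $q_J$ by the optimal path of the other problem, at cost at most $Y_J$. If there is no such $j$, replace nothing and set $J=0$.

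The rest of $\pi$ lies in $\{x\ge4^J\}$, so it is admissible for both problems. For $J<j\le k$, its sites with $4^{j-1}\le x<4^j$ (with $x\ge4^{k-1}$ if $j=k$) are counted in the part from $p_j$ to $q_j$. Their contribution to $\En$ is at most $4^{1-j}(2\cdot8^j+Y_j)$. Therefore $|H_m(p,q)-T(p,q)|\le C\sum_{j\le k}(2^j+Y_j)\lesssim2^k$.
\end{proof}

\section{A Hardy inequality and the phase diagram}\label{sec:hardy}

\subsection{The tree of visits}
Put $d_k=8^{2k}$ and $\ell_k=8^{3k+3}$. For $0\le k\le K$, a \emph{node of level} $k$ is a time interval $I=[i\ell_k,(i+1)\ell_k)\subset[0,\ell_K)$. The nodes form a tree in which each node of positive level has $512$ children. Let $Q_I=[1,d_k]\times I$. It lies in a box of scale $8^k$.

Throughout this section, $\pi$ is a random path in $\{x\ge1\}$ from $(1,0)$ to $(1,N)$ which is a function of the weights in $\{x\ge1\}$. We take $K$ minimal with $\ell_K>N$, so that $8^K$ has order $N^{1/3}$.

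A node $I$ is \emph{visited} if $\pi$ meets $Q_I$. In that case $p_I,q_I$ are the first and last sites of $\pi$ in $Q_I$, and $\pi_I$ is the part of $\pi$ between them. The parent of a visited node is visited. Let $V_k$ count the visited nodes of level $k$, and set
\[
s_k=s_k(\pi)=8^k\,\EE\sum_{j=k}^KV_j .
\]
Note that $s_K=8^K$ and $s_k\le8^ks_0$.

\begin{lemma}\label{lem:tree}
Let $Y_I\ge0$ be independent variables indexed by the nodes of level $k$, with $\EE e^{\lambda Y_I}\le2$. The path $\pi$ may depend on them. Then, for an absolute constant $C_0$,
\[
\EE\sum_{I\text{ visited}}Y_I\le C_0\lambda^{-1}8^{-k}s_k .
\]
\end{lemma}

\begin{proof}
At most $2^{512n}$ subtrees with $n$ nodes contain the root. So for large $C_0$, the sum over all such subtrees $\mathcal T$ of $\EE\exp(\lambda\sum_{I\in\mathcal T}Y_I-C_0|\mathcal T|)$ is at most one. Apply Jensen's inequality to the term given by the visited nodes of levels at least $k$.
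\end{proof}

Take $Y_I=\max_{p,q\in Q_I}(w(p)+2\ell_k+T(p,q))$, which is $\lesssim\ell_k$ by Lemma \ref{lem:upper}. This shows that the expected sum of $w$ over the sites of $\pi$ with $x\le d_k$ is at most $Cd_ks_k$. For $k=K$ the bound covers all of $\pi$. Summing over the ranges $d_{j-1}<x\le d_j$, and restricting $\En$ to the sites indicated, we get
\begin{equation}\label{eq:energy}
\EE\,\En(\pi;x\le d_k)\le C\sum_{j\le k}s_j,\qquad \EE\,\En(\pi;x>d_k)\le C\sum_{j\ge k}s_j .
\end{equation}

\subsection{The inequality}

\begin{proposition}\label{prop:hardy}
There is an absolute constant $C$ such that for every $\pi$ as above and every $k\le K$,
\begin{equation}\label{eq:hardy}
\sum_{j<k}s_j\le s_k+C\,\EE\sum_{I\text{ visited, level }k}\big(T(p_I,q_I)-W(\pi_I)\big).
\end{equation}
In particular, for absolute constants $C_1,C_2$,
\begin{equation}\label{eq:hardy2}
\sum_{j\le K}s_j\le C_18^K-C_2\,\EE W(\pi).
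\end{equation}
\end{proposition}

\begin{proof}
We move the wall to the left one scale at a time, and use the newly exposed weights to improve the path. Let $\mathbb H_j=\{x\ge2-d_j\}$, so that $\mathbb H_0=\{x\ge1\}$.

\emph{Step 1: good branching nodes.} Fix $j\ge1$ and let $h=8^j$. Let $O_j=\mathbb H_{j-1}\cap\{x\le d_j\}$ and $F_j=\mathbb H_j\setminus\mathbb H_{j-1}$. Both strips have width between $h^2/2$ and $2h^2$. Call a node $I$ of level $j$ \emph{good} if, for all $p,q\in O_j$ with times in $I$,
\[
T^{\mathbb H_{j-1}}(p,q)\le yh,\qquad\text{and}\qquad T^{O_j}(p,q)\ge-yh\ \text{ if the times differ by at least }h^3/4 .
\]
These events are independent for different $I$ of level $j$, and depend only on weights in $\mathbb H_{j-1}$. By \eqref{eq:low} and Lemma \ref{lem:upper}, their probability tends to one as $y\to\infty$, uniformly in $j$. Apply Lemma \ref{lem:tree} to the indicators of bad nodes, with $\lambda=512C_0$. We can then fix $y$ so that the expected number of bad visited nodes of level $j$ is at most $8^{-j}s_j/512$.

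Call $I$ \emph{branching} if at least three of its children are visited. It then contains times $a<b$ with
\begin{equation}\label{eq:ab}
b-a\ge h^3,\qquad \pi(a),\pi(b)\le d_{j-1}.
\end{equation}
Let $G_j$ be the expected number of good branching nodes of level $j$. Counting children gives $\EE V_{j-1}\le2\,\EE V_j+8^{-j}s_j+512G_j$, and hence
\begin{equation}\label{eq:rec}
s_{j-1}\le\tfrac12s_j+64\cdot8^jG_j .
\end{equation}
Summing over $1\le j\le k$ yields $\sum_{j<k}s_j\le s_k+128\sum_{j\le k}8^jG_j$.

\emph{Step 2: improving the path.} We construct paths $\pi^0=\pi,\pi^1,\dots,\pi^k$. The path $\pi^j$ lies in $\mathbb H_j$, is a function of the weights in $\mathbb H_j$, and at each time either equals $\pi$ or is at most $d_j$.

Given $\pi^{j-1}$, consider a good node of level $j$ that is branching for the original path $\pi$. Choose $a,b$ as in \eqref{eq:ab}. Then $\pi^{j-1}(a),\pi^{j-1}(b)\le d_{j-1}$, and the part of $\pi^{j-1}$ between these times has weight at most $yh$. Choose sites $z,z'$ in the rightmost column of $F_j$, at times within $2$ of the points that trisect $[a,b]$. Form a detour from $(\pi^{j-1}(a),a)$ as follows: go optimally in $O_j$ to the right neighbour preceding $z$, step to $z$, go optimally in $F_j$ to $z'$, step back into $O_j$, and go optimally in $O_j$ to $(\pi^{j-1}(b),b)$. Its weight is at least $T^{F_j}(z,z')-2yh-4$.

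Adopt the detour if $T^{F_j}(z,z')\ge(3y+5)h$. It then gains at least $h$. The weights in $F_j$ are independent of all choices made so far, so by Lemma \ref{lem:large} this happens with conditional probability at least $\rho$. Doing this in every such node defines $\pi^j$, and
\[
\EE W(\pi^j)-\EE W(\pi^{j-1})\ge\rho\,8^jG_j .
\]
All changes occur strictly between $p_I$ and $q_I$ for visited nodes $I$ of level $k$. So the total gain is at most $\sum_I(T(p_I,q_I)-W(\pi_I))$. Together with Step 1, this proves \eqref{eq:hardy}. For \eqref{eq:hardy2}, take $k=K$ and use \eqref{eq:up}.
\end{proof}

The next result rules out any contribution from small distances.

\begin{proposition}\label{prop:decay}
Let $m$ be stable and let $\Gamma$ be the geodesic for $H_m(N)$. There are $C,a>0$ such that for all $N$ and $\delta>0$,
\[
\EE\,\En(\Gamma;x\le\delta N^{2/3})\le C\min(1,\delta^a)N^{1/3}.
\]
\end{proposition}

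\begin{proof}
Let $m+\eps u\in\UU$. Each $\Gamma_I$ is a geodesic, so $\eps\En(\Gamma_I)\le(H_{m+\eps u}-H_m)(p_I,q_I)$. Hence
\[
T(p_I,q_I)-W(\Gamma_I)\le\max_{Q_I\times Q_I}\Big(|T-H_m|+\frac{\|m\|}\eps|H_{m+\eps u}-H_m|\Big).
\]
For nodes of level $k$, the right sides are independent and are $\lesssim8^k$ by Lemma \ref{lem:compare}. Lemma \ref{lem:tree} and \eqref{eq:hardy} give $\sum_{j<k}s_j\le Cs_k$ for every $k\le K$. The sums $S_k=\sum_{j\le k}s_j$ therefore satisfy $S_{k-1}\le\theta S_k$ with $\theta=C/(C+1)$, and $S_K\le(C+1)8^K$. So $S_k\le(C+1)\theta^{K-k}8^K$, and \eqref{eq:energy} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:sharp}}

\subsubsection{Bounds on $c_*$}
By \eqref{eq:energy} and \eqref{eq:hardy2}, there is $\eps>0$ such that $\EE W(\pi)+\eps\,\EE\En(\pi)\le C8^K$ for every $\pi$. Taking the geodesic for $1+\eps u$ gives $g(1+\eps u)\le0$. So $c_*\le-\eps$, and the constant sequence $1$ is stable.

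Homogeneous last passage percolation in $L+1$ columns is the open TASEP on $L$ sites with all rates one, whose stationary current is $(L+2)/(4L+2)$ \cite{DEHP}. Its optimal paths thus collect $2-3/(L+2)$ per step. If $m_x\ge1+a/x$ for all $x\ge x_0$, with $a>3/2$, then for large $L$
\[
g(m)\ge\Big(1+\frac a{x_0+L}\Big)\Big(2-\frac3{L+2}\Big)-2>0 .
\]
This proves $c_*\ge-3/2$, and $g(m)>0$ when $c(m)=-\infty$. For finite $c(m)<c_*$, we have $g(m)>0$ by the definition of $c_*$.

\subsubsection{Sharpness}
Let $m\in\UU$ with $c(m)>c_*$. Let $\tm$ agree with $m$ except that $\tm_1=m_1-\delta>0$. Choose $m'\in\UU$ with $c(m')<c(m)$. There are $a\in(0,1)$ and $x_0$ such that
\[
m'_x-\tm_x\ge2a/x-C\one_{x\le x_0}.
\]
Suppose that $m^\eta=\tm+\eta u$ has $g(m^\eta)>0$, where $0<\eta\le a$. We show that $\eta$ is bounded below. Constants in this proof do not depend on $\eta$ or $N$.

Let $\Gamma$ be the geodesic for $H_{m^\eta}(N)$. Let $P_x$ be the expected sum of $w$ over its sites in column $x$, and $e=\EE\En(\Gamma)=\sum_xP_x/x$. For large $N$ we have $\EE W_{m^\eta}(\Gamma)\ge Ng(m^\eta)/2$, whereas $\EE W_{m''}(\Gamma)\le0$ for all $m''\in\UU$. The choices $m''=1$, $m$ and $m'$ give in turn, for large $N$,
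\begin{equation}\label{eq:three}
8^K\le e,\qquad \delta P_1\le\eta e,\qquad ae\le C\sum_{x\le x_0}P_x .
\end{equation}
The last inequality and \eqref{eq:energy} imply $e\le Cs_0$. Also $\EE W(\Gamma)\ge-Ce$, so \eqref{eq:hardy2} gives $s_J\le Ce\le C's_0$ for every $J\le K$. Iterating \eqref{eq:rec}, we have $s_0\le2^{-J}s_J+C_J\sum_{j\le J}G_j$. Fix $J$ with $2^{-J}C'\le1/2$. Then
\begin{equation}\label{eq:eG}
e\le C\sum_{j\le J}G_j .
\end{equation}

Consider a good branching node of level $j\le J$. Between the two times in \eqref{eq:ab}, the sum of $w$ along $\Gamma$ is at most $2\ell_j+y8^j$. There is also time for a detour through a site $z$ on the wall. So there is a constant $B\ge1$ such that raising $w(z)$ by $B$ makes the detour better than $\Gamma$, and hence forces the geodesic through $z$. Writing $\Gamma^z$ for the geodesic after this change, and using the exponential density, we obtain
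\[
G_j\le\sum_{z\text{ on the wall}}\PP(z\in\Gamma^z)=e^B\sum_{z\text{ on the wall}}\PP(z\in\Gamma,\ w(z)\ge B)\le CP_1,
\]
where the starting site is omitted from the sums. With \eqref{eq:three} and \eqref{eq:eG}, this gives $1\le C\eta/\delta$. Hence $m^\eta\in\UU$ for small $\eta$, and $\tm$ is stable.\qed

\section{Asymptotic analysis}\label{sec:asym}

\subsection{Proof of Theorem \ref{th:lpp}(1)}
The tail bounds are Lemmas \ref{lem:lower} and \ref{lem:upper}(2). Since $\EE X_N\le0$, we have $\EE(1/2-X_N)_+\ge1/2$, and the Cauchy--Schwarz inequality bounds $\PP(X_N\le1/2)$ from below.

Let $h=N^{1/3}$. In the columns $[h^2,2h^2]$ we have $W_m\ge W/2-Ch$ for paths with $W\ge0$. Apply Lemma \ref{lem:large} there during the middle third of the time, and Lemma \ref{lem:lower} during the two other thirds. By independence, $\PP(X_N\ge1)$ is bounded from below.\qed

\subsection{Stable sequences}\label{sec:stable}
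Rescale positions by $2N^{2/3}$, times by $N$, and weights by $2N^{1/3}$. Let $T_N(x,s;y,t)$ be the rescaled version of $T$, with endpoints rounded to sites. Dauvergne and Vir\'ag \cite{DV} proved that $T_N\Rightarrow\LL$ uniformly on compact subsets of $\{s<t\}$.

There is a tight sequence $B_N$ such that, for all rescaled sites with $0\le s<t\le1$,
\begin{equation}\label{eq:shape}
T_N(x,s;y,t)\le B_N+|x|-\frac{(x-y)^2}{C(t-s)} .
\end{equation}
To see this, treat pairs with $8^{-j-1}<t-s\le8^{-j}$ by Lemma \ref{lem:upper}(1), using a grid of rectangles of scale $2^{-j}N^{1/3}$. A union bound over $j$, over time, and over the horizontal indices $l,l'$ of the two rectangles costs $C2^{-j}(j+\log(2+|l|)+\log(2+|l-l'|))$. This is absorbed by a constant, by $|x|$, and by half of the parabola.

Let $m$ be stable with $c(m)=c$. Pass to a subsequence, and couple the environments so that $(T_N,B_N,X_N)\to(\LL,B,X)$ almost surely. Then $\LL$ satisfies \eqref{eq:shape} with $B$ in place of $B_N$. We will show that $X=\chi_c$.

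\begin{lemma}\label{lem:paths}
Almost surely, the following hold for paths with times in $[0,1]$.
\begin{enumerate}
\item Let $\pi_N$ be paths whose rescaled endpoints converge to points with distinct times, and with $W(\pi_N)/N^{1/3}$ bounded below. Along a subsequence, the rescaled paths converge uniformly to a path $\gamma$, and $\limsup W(\pi_N)/(2N^{1/3})\le\|\gamma\|_\LL$. For $V$ continuous near the range of $\gamma$,
\[
\frac1N\sum_tV\Big(\frac{\pi_N(t)}{2N^{2/3}}\Big)w(\pi_N(t),t)\to2\int V(\gamma(s))\,ds .
\]
\item Every $\gamma$ of finite length is a limit of such paths with $\liminf W(\pi_N)/(2N^{1/3})\ge\|\gamma\|_\LL$.
\item For every $b$, the set $\{\gamma\in\mathcal P:\|\gamma\|_\LL\ge b\}$ is compact in the uniform topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a path of rescaled weight at least $b$. Cutting it at one time and applying \eqref{eq:shape} to both parts bounds its position. Cutting it at two times gives a uniform H\"older-$1/2$ bound, and shows that every subpath has bounded rescaled weight. The same applies in $\LL$. This gives compactness in (1) and (3), since length is upper semicontinuous. The bound by $\|\gamma\|_\LL$ follows by cutting along any fixed partition. The sum of $w$ along a subpath of duration $n$ is $2n+O(N^{1/3})$, which gives the last claim of (1).

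For (2), join the points of $\gamma$ at the times of a partition by optimal lattice paths. The limiting weight is at least $\|\gamma\|_\LL$. By the H\"older bound, these paths are close to $\gamma$ when the partition is fine. Conclude by a diagonal argument.
\end{proof}

\subsubsection{Upper bound}
For $\delta>0$, let $m^\delta_x=1-c/\max(x,2\delta N^{2/3})$. Let $\chi^\delta$ be defined as $\chi_c$, with $1/\max(\gamma,\delta)$ in place of $1/\gamma$. As $N\to\infty$, uniformly in $x$,
\[
x|m_x-m^\delta_x|\le C\one_{x\le2\delta N^{2/3}}+o(1).
\]
For the $m$-geodesic $\Gamma$, Proposition \ref{prop:decay} gives $\EE|W_m(\Gamma)-W_{m^\delta}(\Gamma)|\le(C\delta^a+o(1))N^{1/3}$. A lower bound on $W_{m^\delta}(\Gamma)/N^{1/3}$ implies one on $W(\Gamma)/N^{1/3}$, so Lemma \ref{lem:paths}(1) gives $\limsup W_{m^\delta}(\Gamma)/(2N^{1/3})\le\chi^\delta$. By Fatou's lemma, $\EE(X-\chi^\delta)_+\le C\delta^a$.

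If $c\le0$, then $\chi^\delta\le\chi_c$. If $c>0$, then $\chi^\delta$ decreases as $\delta\downarrow0$. Its limit is $\chi_c$, because decreasing limits of upper semicontinuous functions commute with maxima over the compact sets of Lemma \ref{lem:paths}(3). In both cases $X\le\chi_c$ almost surely.

\subsubsection{Lower bound}
For small $\eta>0$, let $\Psi_\eta$ be the supremum of $\|\gamma\|_\LL-\frac c2\int\gamma^{-1}$ over paths $\gamma\ge\eta$ from $(\eta,\eta^{3/2})$ to $(\eta,1-\eta^{3/2})$. By Lemma \ref{lem:paths}, the rescaled value of $H_m$ between these two points has lower limit at least $\Psi_\eta$. By Lemma \ref{lem:lower}, joining them to the wall at times $0$ and $1$ costs at most $C\eta^{1/2}$ in expectation. So $\EE(\Psi_\eta-X)_+\le C\eta^{1/2}$.

Let $b=1-2\eta^{3/2}$. By translation and scaling, $\Psi_\eta$ has the law of
\[
b^{1/3}\sup_{\gamma\in\mathcal P}\Big\{\|\gamma\|_\LL-\frac c2\int_0^1\frac{ds}{\gamma(s)+\eta b^{-2/3}}\Big\}.
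\]
By monotone convergence for each $\gamma$, the lower limit of this variable as $\eta\to0$ is at least $\chi_c$. Thus $X$ stochastically dominates $\chi_c$. Since $X\le\chi_c$, they are almost surely equal. This proves that $\chi_c$ is finite and integrable, and that $X_N\Rightarrow\chi_c$.

\subsection{Critical sequences}
We complete the proof of Theorem \ref{th:lpp}(2). Assume that $m\in\UU$, $c=c(m)>c_*$ and $X_N\Rightarrow\chi_c$. Let $\tm$ be obtained by halving $m_1$. It is stable by Theorem \ref{th:sharp}. Since $H_m\ge H_{\tm}$ and both have the same limit law,
\begin{equation}\label{eq:point}
N^{-1/3}\big(H_m(N)-H_{\tm}(N)\big)\to0\quad\text{in probability}.
\end{equation}
We first make this uniform in the endpoints, and then deduce that $m$ is stable.

\subsubsection{Uniformity}
For a node $I$ of level $k$, let $h=8^k$ and
\[
D_I=\max_{p,q\in Q_I}(H_m-H_{\tm})(p,q)+(m_1+1)\max_{p\in Q_I}w(p).
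\]
By Lemma \ref{lem:compare}, $D_I\lesssim h$. We claim that $D_I/h\to0$ in probability as $k\to\infty$. The largest weight in $Q_I$ is $\lesssim\log h$. Cutting the $m$-geodesic at its first and last visits to the wall, it is thus enough to bound $H_m(s,t)-H_{\tm}(s,t)$ uniformly over $s\le t$ in $I$.

Fix a small $\eps>0$. Let $E$ be the maximum of $|H_m-T|+|H_{\tm}-T|$ over pairs of sites with $1\le x\le\eps^2h^2+1$ whose times differ by at most $3\eps^3h^3$ and are within $h^3$ of $I$. By Lemma \ref{lem:compare} and a union bound, $E\lesssim h\eps\log(1/\eps)$. This handles $t-s\le3\eps^3h^3$.

For the other pairs, fix a grid of even times with mesh about $\zeta h^3$, where $\zeta\ll\eps^3$. Choose grid points $s^-<s$ and $t^+>t$ at distance between one and two meshes from $s$ and $t$. By superadditivity and Lemma \ref{lem:lower},
\[
\max_{s,t}\big(H_m(s,t)-H_m(s^-,t^+)\big)\lesssim h\zeta^{1/3}\log(1/\zeta).
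\]
By \eqref{eq:point}, $H_m(s^-,t^+)-H_{\tm}(s^-,t^+)=o(h)$ in probability for the boundedly many grid pairs. It remains to compare $H_{\tm}(s^-,t^+)$ with $H_{\tm}(s,t)$.

Let $z$ be the first site of the $\tm$-geodesic from $(1,s^-)$ to $(1,t^+)$ with position at least $\eps^2h^2$ or time at least $s^-+\eps^3h^3$. Define $z'$ symmetrically from the other end. By Lemmas \ref{lem:lower}, \ref{lem:upper} and \ref{lem:compare}, $T((1,s^-),z)/h$ is bounded below, uniformly in $s,t$, by a variable that is tight in $h$ and $\zeta$. By \eqref{eq:shape}, the time from $s^-$ to $z$ is then at least $h^3/Y$, with $Y$ tight in $h$ and $\zeta$. The convergence of $T_N$ to a continuous limit now shows that
\[
h^{-1}\max_{s,t}\big|T((1,s^-),z)-T((1,s),z)\big|\to0
\]
in probability, as $h\to\infty$ and then $\zeta\to0$. Up to this error, moving the starting point from $s^-$ to $s$ changes the $\tm$-passage time to $z$ by at most $2E$. The same holds at $z'$. Concatenating at $z$ and $z'$ gives $H_{\tm}(s^-,t^+)\le H_{\tm}(s,t)+4E+o(h)$ in this double limit. Letting $\eps\to0$ proves the claim.

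\subsubsection{Stability}
Let $\tm+\eps u\in\UU$. For every $\pi$ as in Section \ref{sec:hardy} we have $\eps\,\EE\En(\pi)\le-\EE W_{\tm}(\pi)$, and so $-\EE W(\pi)\le-C\,\EE W_{\tm}(\pi)$. By \eqref{eq:hardy2}, there is $\kappa>0$ with
\begin{equation}\label{eq:slack}
\EE W_{\tm}(\pi)\le C8^K-\kappa\sum_js_j(\pi).
\end{equation}
For $\eta\in(0,1)$, let $m^\eta=m+\eta u$, and define $D^\eta_I$ as $D_I$ with $H_{m^\eta}$ in place of $H_m$. There is a fixed $\lambda>0$ such that $\EE\exp(\lambda8^{-k}D_I)\to1$, by the claim and uniform integrability. So for any $i$ we can choose first $k$ large and then $\eta$ small such that
\[
\EE\exp\Big(\lambda8^{-k}\sum_{I\subset I'}D^\eta_I\Big)\le2
\]
for every node $I'$ of level $k+i$. Here the sum runs over its descendants of level $k$.

Let $\Gamma$ be the geodesic for $H_{m^\eta}(N)$, with $N$ large. For each visited node $I$ of level $k$, replace $\Gamma_I$ by the $\tm$-geodesic with the same endpoints. Call the result $\pi$. It contains all the sites $p_I$, so $s_j(\pi)\ge s_j(\Gamma)$ for $j\ge k$. Moreover
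\[
W_{m^\eta}(\Gamma)\le W_{\tm}(\pi)+\sum_{I\text{ visited}}D^\eta_I+\eta\,\En(\Gamma;x>d_k).
\]
Apply Lemma \ref{lem:tree} at level $k+i$ to the second term, \eqref{eq:energy} to the third and \eqref{eq:slack} to the first:
\[
\EE H_{m^\eta}(N)\le C8^K-\big(\kappa-C8^{-i}-C\eta\big)\sum_{j\ge k}s_j(\Gamma).
\]
The constants do not depend on $i,k,\eta$. For $i$ large and $\eta$ small this gives $g(m^\eta)\le0$, so $m$ is stable.\qed

\subsection{Proof of Theorem \ref{th:laws}}
The constant sequence $1$ is stable, so $\chi_0$ has distribution $F_{\rm GSE}$ by Section \ref{sec:stable} and \eqref{eq:GSE}. For each $c>c_*$ a stable sequence with $c(m)=c$ was constructed in Section \ref{sec:ftasep}, so $\chi_c$ is finite and integrable. As a supremum of nonincreasing affine functions, $c\mapsto\chi_c$ is convex and nonincreasing.

Let $\xi$ have distribution $F_{\rm GUE}$. We show that for $c>0$,
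\begin{equation}\label{eq:dom}
\chi_c\ \text{ is stochastically dominated by }\ \xi-(c/2)^{2/3}.
\end{equation}
Put $\lambda=(c/2)^{1/3}$. For $x>0$ we have $-c/(2x)\le\lambda x-2\lambda^2$. Hence $\chi_c\le\liminf_nM_n-2\lambda^2$, where
\[
M_n=\sup_{x_0=x_n=0,\ x_i\in\R}\ \sum_{i=1}^n\Big(\LL\big(x_{i-1},\tfrac{i-1}n;x_i,\tfrac in\big)+\frac\lambda nx_i\Big).
\]
Let $(z_i)$ maximize the same expression with $\LL$ replaced by $-n(x_i-x_{i-1})^2$, and call that maximum $\mu_n$. We have $\mu_n\le\max_\gamma\int(\lambda\gamma-\dot\gamma^2)=\lambda^2/48$. Substitute $x_i=z_i+y_i$, and use shear invariance and independence in the $n$ time intervals. The terms linear in $y$ cancel by the optimality of $z$. By the composition law of $\LL$ \cite{DOV}, $M_n$ has the law of $\xi+\mu_n$. This proves \eqref{eq:dom}.

It follows that $\chi_c\to-\infty$. A convex nonincreasing function with this limit is strictly decreasing.

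Suppose now that $c>0$ and that $\chi_c$ has the law of $a\chi_0+b$ with $a>0$. Since $\chi_c\le\chi_0$ and $\chi_0$ is unbounded in both directions, comparing quantiles gives $a=1$. Then \eqref{eq:tail} and \eqref{eq:dom} force $b\le-(c/2)^{2/3}$. On the other hand, $c\mapsto\EE\chi_c$ is finite and convex in a neighbourhood of $0$, so $b=\EE\chi_c-\EE\chi_0\ge-Cc$. This is impossible for small $c$.

Finally, suppose that $\chi_c$ is of GOE or GUE type along a sequence $c\downarrow0$. By the convergence of types theorem, $\chi_0$ has that type too. Then these $\chi_c$ have the type of $\chi_0$, which we have just excluded.\qed

\subsection{Proof of Theorem \ref{th:gauss}}
Let $g=g(m)>0$, and choose $x_0$ with $m_x\le1+g/4$ for $x>x_0$. By \eqref{eq:up}, the sum of $w$ along the geodesic $\Gamma$ has mean at most $2N+o(N)$. Therefore, for large $N$,
\begin{equation}\label{eq:pinned}
\EE\sum_{t:\,\Gamma(t)\le x_0}w(\Gamma(t),t)\ge N/C .
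\end{equation}

\subsubsection{Removing the wall lowers $g$}
Let $g^\circ=g(m_2,m_3,\dots)$, the growth rate for paths in $\{x\ge2\}$. We claim that $g^\circ<g$, and we may assume $g^\circ>0$. Then \eqref{eq:pinned} holds, with other constants, for the optimal path $\Gamma^\circ$ in $\{x\ge2\}$ from $(2,1)$ to $(2,N-1)$. By the Cauchy--Schwarz inequality, the expected number of its sites with $x\le x_0$ is at least $N/C$.

Divide time into intervals $I$ of a large fixed length $\ell$, and then fix a large $B$. The expected number of intervals that contain more than $2x_0+2$ such sites, and for which the sum of $m_xw$ over $[2,x_0+\ell]\times I$ is at most $B$, is still of order $N$. In each of them $\Gamma^\circ$ has a detour through a site $z$ on the wall, which gains at least $m_1w(z)-B$. The weights on the wall are independent of these choices. Adopting the profitable detours gives $g\ge g^\circ+1/C$.

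\subsubsection{The central limit theorem}
Call $[s,t]$ an \emph{arch} if the geodesic for $H_m(s,t)$ meets the wall only at its endpoints. Passage times of duration $n$ are $C\sqrt n$-Lipschitz functions of the weights in the Euclidean norm. The Poincar\'e inequality for exponential variables implies that they deviate from their mean by $\eps n$ with probability at most $Ce^{-\eps\sqrt n/C}$ \cite[Chapters 3 and 5]{Led}. Since $g^\circ<g$, a given interval of length $n$ is an arch with probability at most $Ce^{-\sqrt n/C}$. So the length $R_t$ of the longest arch ending at $t$ has a stretched exponential tail.

For even $t$ and even $r\ge2$, put $\Delta^r_t=H_m(t-r,t)-H_m(t-r,t-2)$. Let $r'\ge r>R_t$. The geodesic for $H_m(t-r',t)$ meets the wall at a time $\sigma\in(t-r,t-2]$. By planarity and uniqueness of geodesics, so does the geodesic between any two wall times in $[t-r',t]$ that surround $\sigma$. Hence
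\[
\Delta^{r'}_t=H_m(\sigma,t)-H_m(\sigma,t-2)=\Delta^r_t .
\]
Thus $\Delta_t=\lim_r\Delta_t^r$ exists. The variable $\sup_r|\Delta^r_t|$ has all moments, because it is bounded by $CR_t$ plus a constant times the sum of the weights within distance $R_t+2$ of $(1,t)$. It follows that $\|\Delta_t-\Delta_t^r\|_2\le Ce^{-\sqrt r/C}$.

Now $H_m(N)=\sum_{t=2,4,\dots,N}\Delta_t^t$ differs from the stationary sum $\sum\Delta_t$ by a term bounded in $L^2$. In particular $\EE\Delta_t=2g$. The central limit theorem for functions of an i.i.d.\ sequence with summable $L^2$ approximations by finite windows \cite[Theorem 21.1]{Bil} gives the Gaussian limit, with variance $\lim\operatorname{Var}(H_m(N))/N$.

It remains to see that this variance is positive. For a site $z$ in column $x$ with time in $(0,N]$, integration by parts gives
\[
\operatorname{Cov}(H_m(N),w(z))=m_x\,\EE\big[w(z)\one_{z\in\Gamma}\big].
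\]
The variables $w(z)-1$ are orthonormal. Apply Bessel's inequality and then the Cauchy--Schwarz inequality to the $O(N)$ sites with $x\le x_0$. By \eqref{eq:pinned}, $\operatorname{Var}(H_m(N))\ge N/C$.\qed

\begin{thebibliography}{BBCW18}

\bibitem[AG91]{AG} M. Aizenman and G. Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. 63 (1991).

\bibitem[BBCS17]{BBCS} J. Baik, G. Barraquand, I. Corwin and T. Suidan, \emph{Facilitated exclusion process}, arXiv:1707.01923.

\bibitem[BBCS18]{BBCS2} J. Baik, G. Barraquand, I. Corwin and T. Suidan, \emph{Pfaffian Schur processes and last passage percolation in a half-quadrant}, Ann. Probab. 46 (2018).

\bibitem[BR01]{BR} J. Baik and E. Rains, \emph{The asymptotics of monotone subsequences of involutions}, Duke Math. J. 109 (2001).

\bibitem[BBS23]{BBS} G. Barraquand, O. Blondel and M. Simon, \emph{Weakly asymmetric facilitated exclusion process}, arXiv:2301.04689.

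\bibitem[BBCW18]{BBCW} G. Barraquand, A. Borodin, I. Corwin and M. Wheeler, \emph{Stochastic six-vertex model in a half-quadrant and half-line open ASEP}, Duke Math. J. 167 (2018).

\bibitem[BGZ21]{BGZ} R. Basu, S. Ganguly and L. Zhang, \emph{Temporal correlation in last passage percolation with flat initial condition via Brownian comparison}, Comm. Math. Phys. 383 (2021).

\bibitem[BSS17]{BSaS} R. Basu, S. Sarkar and A. Sly, \emph{Invariant measures for TASEP with a slow bond}, preprint, 2017.

\bibitem[BSS14]{BSS} R. Basu, V. Sidoravicius and A. Sly, \emph{Last passage percolation with a defect line and the solution of the slow bond problem}, arXiv:1408.3464.

\bibitem[BM09]{BM} U. Basu and P. K. Mohanty, \emph{Active--absorbing-state phase transition beyond directed percolation: a class of exactly solvable models}, Phys. Rev. E 79 (2009).

\bibitem[Bil68]{Bil} P. Billingsley, \emph{Convergence of probability measures}, Wiley, 1968.

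\bibitem[CDH14]{CDH} P. Collet, F. Dunlop and T. Huillet, \emph{Wetting transitions for a random line in long-range potential}, arXiv:1411.5130.

\bibitem[CGGK93]{CGGK} J. T. Cox, A. Gandolfi, P. Griffin and H. Kesten, \emph{Greedy lattice animals I: upper bounds}, Ann. Appl. Probab. 3 (1993).

\bibitem[DOV22]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. 229 (2022).

\bibitem[DV21]{DV} D. Dauvergne and B. Vir\'ag, \emph{The scaling limit of the longest increasing subsequence}, preprint, 2021.

\bibitem[DZ26]{DZ} D. Dauvergne and L. Zhang, \emph{The directed landscape in half-space}, arXiv:2604.10020.

\bibitem[DEHP93]{DEHP} B. Derrida, M. Evans, V. Hakim and V. Pasquier, \emph{Exact solution of a 1D asymmetric exclusion model using a matrix formulation}, J. Phys. A 26 (1993).

\bibitem[DuV13]{DuV} L. Dumaz and B. Vir\'ag, \emph{The right tail exponent of the Tracy--Widom $\beta$ distribution}, Ann. Inst. Henri Poincar\'e Probab. Stat. 49 (2013).

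\bibitem[FG26]{FG} P. L. Ferrari and S. Gernholt, \emph{Half-space last passage percolation with inhomogeneous first row}, arXiv:2610.21413.

\bibitem[GKR10]{GKR} A. Gabel, P. L. Krapivsky and S. Redner, \emph{Facilitated asymmetric exclusion}, Phys. Rev. Lett. 105 (2010).

\bibitem[He24]{He} J. He, \emph{Boundary current fluctuations for the half-space ASEP and six-vertex model}, Proc. Lond. Math. Soc. 128 (2024).

\bibitem[HvL81]{HvL} H. J. Hilhorst and J. M. J. van Leeuwen, \emph{Nonuniversal and anomalous surface critical behavior in an inhomogeneous semi-infinite Ising model}, Phys. Rev. Lett. 47 (1981).

\bibitem[Joh00]{Joh} K. Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. 209 (2000).

\bibitem[Led01]{Led} M. Ledoux, \emph{The concentration of measure phenomenon}, Amer. Math. Soc., 2001.

\bibitem[LF86]{LF} R. Lipowsky and M. E. Fisher, \emph{Wetting in random systems}, Phys. Rev. Lett. 56 (1986).

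\bibitem[Pin07]{Pin} Y. Pinchover, \emph{Topics in the theory of positive solutions of second-order elliptic and parabolic partial differential equations}, Proc. Sympos. Pure Math. 76, 2007.

\bibitem[Zha24]{Zha} X. Zhang, \emph{TASEP in half-space}, arXiv:2409.09974.

\end{thebibliography}

\end{document}
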